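\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem*{knowntheorem}{Theorem}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\newcommand\inv{\operatorname{inv}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\LLL{{\mathcal L}}
\newcommand\QQ{{\mathbb Q}}

\numberwithin{equation}{section}

\title[A short proof of the multivariate ``inv'' hook formula]
{A short proof of the multivariate ``inv'' hook formula for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert and Reiner lifted the Bj\"orner--Wachs hook formula for inversions
of linear extensions of a forest to an identity of rational functions in
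many variables. We derive their identity from one telescoping sum and the
usual induction that deletes a root.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this note is a weighted count of the linear extensions of a
forest. A partial order $P$ on $\{1,2,\ldots,n\}$ is a {\it forest} if no
element covers two different elements. Its minimal elements are its
{\it roots}, and the {\it subtree} at $i$ is
$P_{\geq i}:=\{j : j \geq_P i\}$, of cardinality $h_i$. The set $\LLL(P)$
of {\it linear extensions} consists of the permutations
$w=w_1 \cdots w_n$ in $\Symm_n$ in which $i$ stands to the left of $j$
whenever $i <_P j$. The unweighted count is classical.

\begin{knowntheorem}[Knuth {\cite[\S 5.1.4, Exer.~20]{Knuth}}]
A forest with $n$ elements has $n!/(h_1 h_2 \cdots h_n)$ linear extensions.
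\end{knowntheorem}

A forest is called {\it recursively labelled} when each of its subtrees is
an interval of integers. For such forests one can also keep track of the
number $\inv(w)$ of inversions of $w$. Write $[n]_q:=(1-q^n)/(1-q)$, and
let $\inv(P)$ count the pairs of integers $i<j$ with $i >_P j$.

\begin{knowntheorem}[Bj\"orner and Wachs {\cite[Thm.~1.1]{BjornerWachs}}]
If the forest $P$ is recursively labelled, then
$$
\sum_{w \in \LLL(P)} q^{\inv(w)}
= q^{\inv(P)} \prod_{i=1}^n \frac{[i]_q}{[h_i]_q}.
$$
\end{knowntheorem}

Hivert and Reiner found a version of this in the field
$\QQ(x_1,x_2,\ldots)$. Let $F$ be the endomorphism of this field with
$F(x_i)=x_{i+1}$, and put
$$
[n]:=x_1+\cdots+x_n,
\qquad
[n]!:=\prod_{i=1}^n (x_i+x_{i+1}+\cdots+x_n),
$$
so that $[0]!=1$. The role of $q^{\inv(w)}$ passes to a rational function
$\wt(w)$, whose definition is recalled in Section~\ref{weight-section}.

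\begin{theorem}[Hivert and Reiner {\cite[Thm.~1.1]{HivertReiner}}]
\label{main-theorem}
If $P$ is a recursively labelled forest on $\{1,2,\ldots,n\}$, then
$$
L(P)\ :=\ \sum_{w \in \LLL(P)} \wt(w)
\ =\ \frac{[n]!}{\prod_{i=1}^n F^{\min(P_{\geq i})-1}[h_i]}\,.
$$
\end{theorem}

\noindent
Setting $x_i=q^{i-1}-q^i$ recovers the formula of Bj\"orner and Wachs; see
\cite[\S 8]{HivertReiner}.

The proof in \cite{HivertReiner}, the only earlier one known to us, develops
a multivariate Pascal recurrence, reduces forests to binary trees by
adjoining order relations, and then splits a binary tree at its root. The
point of this note is that {\it every} recursively labelled forest already
splits at {\it each} of its roots, so that no reduction is needed. The
Pascal recurrence gives way to a sum that telescopes, evaluated in
Section~\ref{telescope-section}, and Section~\ref{proof-section} then
proves the theorem by an induction on $n$ with no case distinction. No
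outside result is used. Section~\ref{comparison-section} records which
ideas come from earlier work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The weights of subsets and permutations}
\label{weight-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A permutation $w$ in $\Symm_n$ with first letter $w_1=m$ determines
\begin{itemize}
\item the set $S$ of positions of the letters smaller than $m$, which is an
  $(m-1)$-subset of $\{2,\ldots,n\}$;
\item the subword $a \in \Symm_{m-1}$ formed by those letters;
\item the word $b \in \Symm_{n-m}$ obtained from the subword of letters
  larger than $m$ by subtracting $m$ from each letter.
\end{itemize}
For fixed $m$, each such triple $(S,a,b)$ comes from exactly one $w$.

\begin{definition}(\cite[Defs.~4.1 and 5.1]{HivertReiner},
after \cite[\S\S 5 and 8]{ReinerStanton})
For a set $S=\{i_1>\cdots>i_k\}$ of positive integers, let
$$
N(S):=\prod_{j=1}^k F^{i_j-1}[j]
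     =\prod_{j=1}^k \left(x_{i_j}+x_{i_j+1}+\cdots+x_{i_j+j-1}\right).
$$
The empty permutation has weight $1$. For $n \geq 1$, with $m,S,a,b$ as
above, let
\begin{equation}
\label{weight-definition}
\wt(w):=\frac{N(S)}{[m-1]!} \cdot \wt(a) \cdot F^m \wt(b).
\end{equation}
\end{definition}

\noindent
In the notation of \cite{HivertReiner}, the data $m,S,a,b$ are
$k+1,S(u),a,\hat{b}$, and the fraction in \eqref{weight-definition} is
$\wt(S(u))$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A telescoping sum}
\label{telescope-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $n$ and introduce the tail sums $y_i:=x_i+\cdots+x_n$, with $y_i:=0$ for
$i>n$. In these terms,
\begin{equation}
\label{factorial-in-y}
F^m\left([n-m]!\right)=y_{m+1} \cdots y_n
\qquad \text{for } 0 \leq m \leq n.
\end{equation}
A subset $S=\{i_1>\cdots>i_k\}$ of $\{1,\ldots,n\}$ has $i_j+j-1 \leq n$ for
all $j$, and so
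\begin{equation}
\label{numerator-in-y}
N(S)=\prod_{j=1}^k \left(y_{i_j}-y_{i_j+j}\right).
\end{equation}

\begin{proposition}
\label{telescope-proposition}
For $k \geq 0$ and $0 \leq r \leq n$,
$$
\sum_{\substack{S \subseteq \{r+1,\ldots,n\} \\ |S|=k}} N(S)
\ =\ y_{r+1} \cdots y_{r+k}.
$$
\end{proposition}

\begin{proof}
Both sides are $1$ when $k=0$. For $k \geq 1$, a set $S$ with least element
$i$ has $N(S)=(y_i-y_{i+k})\,N(S \setminus \{i\})$ by
\eqref{numerator-in-y}, and $S \setminus \{i\}$ is an arbitrary
$(k-1)$-subset of $\{i+1,\ldots,n\}$. By induction on $k$, the sum is
$$
\sum_{i=r+1}^n (y_i-y_{i+k})\, y_{i+1} \cdots y_{i+k-1}
=\sum_{i=r+1}^n \left(y_i \cdots y_{i+k-1}-y_{i+1} \cdots y_{i+k}\right).
$$
Since $y_{n+1}=0$, this telescopes to $y_{r+1} \cdots y_{r+k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main-theorem}}
\label{proof-section}
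%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $x(A):=\sum_{j \in A} x_j$. Because the subtrees are intervals, the
denominator in the theorem is $D(P):=\prod_{i=1}^n x(P_{\geq i})$. We show
that $L(P)=[n]!/D(P)$ by induction on $n$. For $n=0$ both sides are $1$.

Let $n \geq 1$, and let $m$ be a root of $P$. For $i \neq m$ the interval
$P_{\geq i}$ contains $i$ and misses $m$, so it lies entirely on the same
side of $m$ as $i$. Deleting $m$ therefore changes no other subtree, and
leaves two recursively labelled forests, possibly empty, with no relations
between them. One is a forest $P'$ on $\{1,\ldots,m-1\}$. The other becomes
a forest $P''$ on $\{1,\ldots,n-m\}$ once its labels are lowered by $m$.
It follows that
\begin{equation}
\label{denominator-splits}
D(P)=x(P_{\geq m}) \cdot D(P') \cdot F^m D(P''),
\end{equation}
and that a permutation with first letter $m$ lies in $\LLL(P)$ exactly when
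its triple $(S,a,b)$ has $a \in \LLL(P')$ and $b \in \LLL(P'')$, with no
condition on $S$.

Sum \eqref{weight-definition} over these triples.
Proposition~\ref{telescope-proposition}, with $r=1$ and $k=m-1$, evaluates
the sum over $S$ and gives
\begin{align}
\label{one-root-recurrence}
\sum_{\substack{w \in \LLL(P) \\ w_1=m}} \wt(w)
&= y_2 \cdots y_m \cdot \frac{L(P')}{[m-1]!} \cdot F^m L(P'') \\
\notag
&= y_2 \cdots y_m \cdot \frac{1}{D(P')} \cdot
   \frac{y_{m+1} \cdots y_n}{F^m D(P'')}
   &&\text{by induction and \eqref{factorial-in-y}} \\
\label{one-root-formula}
&= x(P_{\geq m}) \cdot \frac{y_2 \cdots y_n}{D(P)}
   &&\text{by \eqref{denominator-splits}.}
\end{align}
Every linear extension begins with a root. The subtrees at the roots
partition $\{1,\ldots,n\}$, so the factors $x(P_{\geq m})$ add up to $y_1$.
Summing \eqref{one-root-formula} over the roots $m$ thus gives
$L(P)=y_1 y_2 \cdots y_n/D(P)=[n]!/D(P)$.
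\qed

\begin{example}
Let $P$ be the forest on $\{1,2,3\}$ whose only strict relation is
$2 <_P 1$. Its roots are $2$ and $3$, it has
$\LLL(P)=\{213,231,321\}$, and
$$
\frac{y_2y_3}{D(P)}=\frac{(x_2+x_3)x_3}{x_1(x_1+x_2)x_3}
=\frac{x_2+x_3}{x_1(x_1+x_2)}.
$$
The two instances of \eqref{one-root-formula} read
$$
\begin{aligned}
\wt(213)+\wt(231)=\frac{x_2}{x_1}+\frac{x_3}{x_1}
  &=(x_1+x_2) \cdot \frac{x_2+x_3}{x_1(x_1+x_2)}, \\
\wt(321)=\frac{x_3(x_2+x_3)}{(x_1+x_2)x_2} \cdot \frac{x_2}{x_1}
  &=x_3 \cdot \frac{x_2+x_3}{x_1(x_1+x_2)}.
\end{aligned}
$$
Adding them supplies the factor $y_1=x_1+x_2+x_3$ of $[3]!$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparing with earlier proofs}
\label{comparison-section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The closest earlier argument is that of Hivert and Reiner
\cite[\S 7]{HivertReiner}, an induction on $n$ plus the number of
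incomparable pairs. Its Case~1 replaces a forest by two forests with more
relations, and checks that the product formula is additive under this
replacement. Its Case~2 treats the binary trees that remain, by summing
independently over $S$, $a$ and $b$. The factorization
\eqref{one-root-recurrence} is their Case~2 idea, applied at an arbitrary
root of an arbitrary forest. This removes Case~1, the identification of the
remaining forests as binary trees, and the count of incomparable pairs.

Proposition~\ref{telescope-proposition} is equivalent, after a shift of
variables and division by $[k]!$, to \cite[Prop.~4.3]{HivertReiner}, which
in turn is modelled on Reiner and Stanton \cite[Thm.~5.3]{ReinerStanton}.
Both papers obtain the identity by matching a Pascal recurrence for
generalized binomial coefficients against a recursion for the weights. The
telescoping proof needs neither those coefficients nor the two recurrences.

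Summing over the roots is the standard inductive proof of Knuth's formula,
whose last step is that the sizes of the trees add up to $n$. For disjoint
unions of increasing chains, a precursor of our sum over roots is the
multinomial Pascal relation used in \cite[\S 8]{ReinerStanton}. The product
$1/D(P)$ is also known as the value of a differently weighted sum over the
linear extensions of a forest; see \cite{BFLR, CHNT}.

\begin{remark}
Equation~\eqref{one-root-formula} refines Theorem~\ref{main-theorem}: the
linear extensions that begin with the root $m$ carry the fraction
$x(P_{\geq m})/[n]$ of the total weight.
\end{remark}

\begin{remark}
The derivation of \eqref{one-root-recurrence} uses only that $m$ is minimal
and that every $P_{\geq i}$ is an interval. Summed over the minimal
elements, it therefore computes $L(P)$ recursively for all posets with this
interval property, whether or not they are forests. Up to reversing the
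order, these are the {\it interval-posets} of Ch\^atel and Pons
\cite{ChatelPons}, and they include the rim hook posets of
\cite[\S 2]{HivertReiner}.
\end{remark}

\end{document}
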